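\documentclass{article}

\title{Central limit theorem for random multiplicative functions\\ in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erf}{erf}

\numberwithin{equation}{section}

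\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function. We prove that the sum of $f$ over a primitive arithmetic progression has a Gaussian limiting distribution, after a deterministic normalisation, whenever the number of terms tends to infinity and the density tends to zero. For a progression with $H$ terms and largest term $x$, the correct variance is $H\erf\big(\log(x/H)/(2\sqrt{\log\log x})\big)$, which can be much smaller than the mean square $H$. The case of modulus $1$ is a recent theorem of Harper, Soundararajan and Xu.

We also obtain asymptotics for the low moments, and we determine the typical size of the variance of $f$ over the reduced residue classes modulo $q$ for all $q\to\infty$ with $q=o(x)$.
\end{abstract}

\section{Introduction}
Let $(f(p))_p$ be independent random variables, indexed by the primes and uniformly distributed on the unit circle. Their completely multiplicative extension $f$ is called a Steinhaus random multiplicative function. Its values are orthonormal:
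\begin{equation}\label{eq:orth}
\EE[f(n)\overline{f(n')}]=\one_{n=n'}.
\end{equation}
For $0<h\le x$, a modulus $q\ge1$ and a residue $a$ coprime to $q$, we study the sum
\[
S=S(x,h;q,a):=\sum_{\substack{x-h<n\le x\\ n\equiv a \bmod q}}f(n).
\]
We attach to it the parameters
\[
H:=\frac hq,\qquad Q:=\frac xH .
\]
The progression has $H+O(1)$ terms and density about $1/Q$ in $[1,x]$, and \eqref{eq:orth} gives $\EE[|S|^2]=H+O(1)$. For $r,N>0$ put
\[
\Phi(r,N):=\erf\Big(\frac{r}{2\sqrt N}\Big),\qquad \erf(z):=\frac2{\sqrt\pi}\int_0^z e^{-v^2}dv .
\]

\begin{thm}\label{thm:main}
Let $x$, $h$, $q$ and $a$ vary in any way such that $H\to\infty$ and $Q\to\infty$. Then
\begin{equation}\label{eq:main}
\frac{S}{\sqrt{H\,\Phi(\log Q,\log\log x)}}\xrightarrow{\ d\ }G,
\end{equation}
where $G\sim\Na_\CC(0,1)$.
\end{thm}

\begin{rem}
Neither hypothesis can be removed. If $H$ is bounded then so is $S$. If $Q=1$ then $S=\sum_{n\le x}f(n)$, and Gorodetsky and Wong \cite{GW2} showed that the limiting distribution of this sum is not Gaussian.
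\end{rem}

\begin{rem}
The number $\Phi(r,N)$ is the probability that a Brownian motion with variance $2$ per unit time stays below $r$ up to time $N$. In the proof, the Brownian motion approximates the logarithm of a partial Euler product, time is $\log\log$ of the largest prime in the product, and $r$ is the logarithm of the number of twists of $f$ needed to detect the progression.
\end{rem}

The moments below the second converge as well.

\begin{cor}\label{cor:mom}
Under the hypotheses of Theorem~\ref{thm:main}, for each fixed $0<\beta<1$,
\[
\EE[|S|^{2\beta}]\sim\Gamma(1+\beta)\,\big(H\,\Phi(\log Q,\log\log x)\big)^{\beta}.
\]
\end{cor}

Our second theorem concerns all reduced classes at once. Let
\[
\mathcal V(x;q):=\sum_{\substack{a \bmod q\\ (a,q)=1}}\bigg|\sum_{\substack{n\le x\\ n\equiv a\bmod q}}f(n)\bigg|^2 .
\]
When $q=o(x)$ its expectation is asymptotic to $x\varphi(q)/q$.

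\begin{thm}\label{thm:var}
If $q\to\infty$ and $x/q\to\infty$, then
\[
\frac{\mathcal V(x;q)}{x\,\frac{\varphi(q)}{q}\,\Phi(\log q,\log\log x)}\xrightarrow{\ p\ }1 .
\]
\end{thm}

\subsection{Examples and previous works}
Here are some special cases.
\begin{itemize}
\item Take $h=x$, so that $Q=q$. If $q\to\infty$ and $\log q=o(\sqrt{\log\log x})$, then
\[
\bigg(\frac{q\sqrt{\pi\log\log x}}{x\log q}\bigg)^{1/2}\sum_{\substack{n\le x\\ n\equiv a\bmod q}}f(n)\xrightarrow{\ d\ }G,
\]
however slowly $q$ grows and however it factorises.
\item If $\log Q\sim c\sqrt{\log\log x}$ with $c>0$, then $S/\sqrt H$ tends to a complex Gaussian of variance $\erf(c/2)<1$. The classical statement $S/\sqrt H\to G$ holds, under our hypotheses, exactly when $\log Q/\sqrt{\log\log x}\to\infty$.
\item In Theorem~\ref{thm:var}, the variance $\mathcal V(x;q)$ is asymptotic to its mean, in probability, exactly when $\log q/\sqrt{\log\log x}\to\infty$.
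\end{itemize}

Much of the earlier work concerns short intervals, that is, $q=1$. Chatterjee and Soundararajan \cite{CS} proved a central limit theorem there for the Rademacher model. Soundararajan and Xu \cite{SX} gave a criterion for general sets, based on the martingale decomposition by the largest prime factor used by Harper \cite{H13}. For progressions this method works when $Q$ exceeds a suitable power of $\log x$, and we use it when $Q>(\log x)^2$. It produces the normalisation $\sqrt H$, so it cannot reach the range where $\Phi$ is bounded away from $1$.

At the other extreme, Harper \cite{H20} showed that $\sum_{n\le x}f(n)$ has typical size $\sqrt x/(\log\log x)^{1/4}$, by relating it to critical multiplicative chaos. Caich \cite{Caich} studied how this extra cancellation disappears in short intervals. Limit theorems in which the sum is conditionally Gaussian, with variance the mass of a chaos measure, were proved by Gorodetsky and Wong \cite{GW1,GW2} and by Hardy \cite{Hardy}.

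The closest result to ours is that of Harper, Soundararajan and Xu \cite{HSX}. They proved that sums over short intervals are Gaussian after a deterministic normalisation which may differ from the standard deviation. This phenomenon, and the case $q=1$ of Theorem~\ref{thm:main}, are due to them. Zhu and Zhang \cite{ZZ} treated the Rademacher model in short intervals, including twists by a fixed character. We know of no earlier limit theorem for a growing modulus in the range where the normalisation is anomalous. Our proof treats the modulus and the length of the interval together, and does not use the results of \cite{HSX}.

Several of our tools are borrowed. Conditioning on small primes, passing to Euler products by Plancherel's theorem, and imposing barriers under tilted measures all come from \cite{H20}; the identification of the conditional variance with a chaos mass is as in \cite{GW1,GW2}. The second moment computation on a barrier event is standard in multiplicative chaos, see \cite{Ber}. For conditional Gaussianity we compute all conditional moments, in the spirit of the work of Lacoin, Rhodes and Vargas \cite{LRV} on complex chaos. Here it suffices to discard the frequencies at which one Euler product is too large.

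\subsection{A conjecture}
We expect the same normalisation for the model of the M\"obius function.
\begin{conj}
Let $f$ be a Rademacher random multiplicative function, supported on squarefree integers. Suppose that $q\to\infty$, $q\le\sqrt x$ and $(a,q)=1$, and let $H^*$ be the number of squarefree $n\le x$ with $n\equiv a\bmod q$. Then the sum of $f$ over these $n$, divided by $\sqrt{H^*\Phi(\log q,\log\log x)}$, tends in distribution to $\Na(0,1)$.
\end{conj}

\section{Structure of the proof of Theorem~\ref{thm:main}}\label{sec:structure}
\subsection{Two ranges}
Write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$. By passing to subsequences, it is enough to treat separately the \emph{sparse range} $Q>(\log x)^2$ and the \emph{dense range} $Q\le(\log x)^2$. In the sparse range $\Phi(\log Q,\log\log x)\to1$, so Theorem~\ref{thm:main} reduces to the following statement.

\begin{proposition}\label{prop:sparse}
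If $H\to\infty$ and $Q>(\log x)^2$, then $S/\sqrt H\xrightarrow{d}G$.
\end{proposition}

In the rest of this section we work in the dense range. All estimates are uniform in $a$.

\subsection{Frequencies and Euler products}
Put
\begin{gather*}
L:=\log\log x,\qquad N:=\lfloor L-2\log L\rfloor,\qquad y_k:=\exp(e^k),\qquad y:=y_N,\qquad \ell:=\log y=e^N,\\
K:=\frac{\log x}{\ell}\in[L^2,eL^2],\qquad T:=\frac xh,\qquad u:=\log(\varphi(q)T),\qquad U:=(\log x)^{10}.
\end{gather*}
Since $Q=qT$, we have $u\sim\log Q\to\infty$ and $u\le 2L$. By the concavity of $\erf$,
\[
\Phi:=\Phi(u,N)\sim\Phi(\log Q,\log\log x),\qquad \Phi\asymp\min(1,u/\sqrt N)\gg L^{-1/2}.
\]

A \emph{frequency} is a pair $\xi=(\chi,t)$, where $\chi$ is a Dirichlet character modulo $q$ and $t\in\RR$. We write $\xi(n):=\chi(n)n^{-it}$ and $s:=\frac12+it$. The measure $d\xi$ is counting measure in $\chi$ times Lebesgue measure in $t$. Let $\Xi$ be the set of frequencies with $|t|\le U$; its measure is at most $2(\log x)^{12}$. The progression is encoded by
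\[
\kappa(\xi):=\frac{\overline{\chi}(a)}{2\pi\varphi(q)}\cdot\frac{x^s-(x-h)^s}{s},\qquad \rho(\xi):=\frac{2\pi\varphi(q)}{h}|\kappa(\xi)|^2 .
\]
By Plancherel's theorem, $\rho$ is a probability density on the set of all frequencies. As $|x^s-(x-h)^s|/|s|\le2\min(h/\sqrt x,\sqrt x/|t|)$, we have
\begin{equation}\label{eq:rho}
\rho(\xi)\ll\frac{e^{-u}}{1+t^2/T^2}.
\end{equation}
For $1\le k\le N$ define
\[
F_k(\xi):=\prod_{p\le y_k}\Big(1-\frac{f(p)\xi(p)}{\sqrt p}\Big)^{-1},\qquad M_k(\xi):=\frac{|F_k(\xi)|^2}{\EE[|F_k(\xi)|^2]},\qquad R(\xi):=\prod_{y<p\le x}\Big(1-\frac{f(p)\xi(p)}{\sqrt p}\Big)^{-1},
\]
and let $F:=F_N$, $M_0:=1$ and $\Fa:=\sigma(f(p):p\le y)$. The field $R$ is independent of $\Fa$. Mertens' theorem gives $\EE[|F(\xi)|^2]\sim e^\gamma\ell\varphi(q)/q$, where $\gamma$ is Euler's constant. Hence
\begin{equation}\label{eq:kF}
|\kappa F|^2=\Big(\frac{e^\gamma}{2\pi}+o(1)\Big)H\ell\,\rho M_N ,
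\end{equation}
where the $o(1)$ is deterministic and independent of $\xi$. Finally, set
\[
V:=\int_\Xi\rho(\xi)M_N(\xi)\,d\xi,\qquad Z[g]:=\int_\Xi g(\xi)(R(\xi)-1)\,d\xi\quad\text{for } g\in L^2(\Xi).
\]

\subsection{Overview of the proof}
The dense range is handled in four steps.

\paragraph{Step 1: separating small and large primes.}
\begin{lem}\label{lem:sep}
We have $\EE\big[|S-Z[\kappa F]|^2\big]\ll H/\log x$.
\end{lem}

\paragraph{Step 2: the conditional variance.}
For $g\in L^2(\Xi)$ write $\widehat g(\chi,v):=\int_{-U}^U g(\chi,t)e^{-itv}dt$.

\begin{lem}\label{lem:cov}
There is a function $\nu\colon\RR\to[0,1/\ell]$, with $\nu(v)=(e^{-\gamma}+o(1))/\ell$ uniformly for $\frac12\log x\le v\le\log x$, such that for all deterministic $g,g'\in L^2(\Xi)$,
\[
\EE\big[Z[g]\overline{Z[g']}\big]=\sum_\chi\int_\RR\widehat g(\chi,v)\overline{\widehat{g'}(\chi,v)}\,\nu(v)\,dv+O\big(\ell^{-2}\|g\|_2\|g'\|_2\big).
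\]
In particular $\EE[|Z[g]|^2]\ll\|g\|_2^2/\ell$.
\end{lem}

\begin{lem}\label{lem:condvar}
We have $\EE\big[|Z[\kappa F]|^2\mid\Fa\big]=(1+o(1))HV+O(\Ea)$, where $\Ea\ge0$ and $\EE[\Ea]\ll HL/\ell$.
\end{lem}

\paragraph{Step 3: Gaussian moments.}
The functional $Z$ obeys the Wick rule on functions that have no high peaks.

\begin{proposition}\label{prop:wick}
Fix integers $j,k\ge0$. Let $g_1,\dots,g_j,g'_1,\dots,g'_k$ be deterministic functions on $\Xi$, each of which satisfies
\begin{equation}\label{eq:flat}
\|g\|_2^2\ll\ell,\qquad\|g\|_\infty\le\ell\exp(-L^{1/20}).
\end{equation}
Then, uniformly in these functions,
\[
\EE\bigg[\prod_{i\le j}Z[g_i]\prod_{i\le k}\overline{Z[g'_i]}\bigg]=\one_{j=k}\sum_{\pi}\prod_{i\le k}\EE\big[Z[g_i]\overline{Z[g'_{\pi(i)}]}\big]+o(1),
\]
where $\pi$ runs over the permutations of $\{1,\dots,k\}$.
\end{proposition}

\paragraph{Step 4: concentration of the conditional variance.}
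Although $\EE[V]\to1$, the typical value of $V$ is $\Phi$, and it comes from frequencies at which $M_N$ is not too large.

\begin{proposition}\label{prop:lln}
There is an $\Fa$-measurable random set $\Ga\subseteq\Xi$, not depending on $a$, with the following properties. Write $V_\Ga:=\int_\Ga\rho M_N\,d\xi$, and let $V_{\Ga,\chi}$ be the contribution of the character $\chi$ to $V_\Ga$.
\begin{itemize}
\item[(a)] On $\Ga$ we have $\rho M_N\ll\ell\exp(-N^{1/10})$.
\item[(b)] $V_\Ga/\Phi\to1$ and $(V-V_\Ga)/\Phi\to0$ in probability.
\item[(c)] $\PP(V>\lambda\Phi)\ll(\log\lambda)/\lambda$ uniformly for $\lambda\ge2$.
\item[(d)] If $h=x$, then $\EE\big[\sum_\chi V_{\Ga,\chi}^2\big]=o(\Phi^2)$.
\end{itemize}
\end{proposition}

Granting these statements, we prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sparse} we may assume that we are in the dense range. Let $g:=\kappa F/\sqrt{H\Phi}$. Lemma~\ref{lem:sep} shows that $S/\sqrt{H\Phi}-Z[g]\to0$ in $L^2$. By Lemma~\ref{lem:condvar} and Proposition~\ref{prop:lln}(b), $\EE[|Z[g]|^2\mid\Fa]\to1$ in probability. Lemma~\ref{lem:cov} and \eqref{eq:kF} give
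\begin{equation}\label{eq:badpart}
\EE\big[|Z[g]-Z[g\one_\Ga]|^2\mid\Fa\big]\ll\frac{V-V_\Ga}{\Phi}\xrightarrow{\ p\ }0 .
\end{equation}
It therefore suffices to prove that $Z[g\one_\Ga]\to G$ in distribution. By Minkowski's inequality,
\begin{equation}\label{eq:goodvar}
\EE\big[|Z[g\one_\Ga]|^2\mid\Fa\big]\xrightarrow{\ p\ }1 .
\end{equation}
The event $\{V\le2\Phi\}$ has probability $1-o(1)$. On this event, \eqref{eq:kF} and Proposition~\ref{prop:lln}(a) show that
\[
\|g\one_\Ga\|_2^2\ll\ell,\qquad\|g\one_\Ga\|_\infty^2\ll\ell^2\sqrt L\exp(-N^{1/10}),
\]
so \eqref{eq:flat} holds. We apply Proposition~\ref{prop:wick} conditionally on $\Fa$. Together with \eqref{eq:goodvar}, it shows that every mixed conditional moment of $Z[g\one_\Ga]$ converges in probability to the corresponding moment of $G$. Every subsequence has a further subsequence along which all these moments converge almost surely. Along it the conditional laws converge almost surely to the law of $G$, which is determined by its moments. Taking expectations gives \eqref{eq:main}.
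\end{proof}

\paragraph{Outline.}
\begin{itemize}
\item Section~\ref{sec:large} treats the sparse range and Steps 1--3.
\item Section~\ref{sec:lln} contains Step 4 and the proof of Corollary~\ref{cor:mom}.
\item Section~\ref{sec:var} proves Theorem~\ref{thm:var}.
\item The appendices record the classical estimates that we quote, and prove a ballot estimate.
\end{itemize}

\section{Proofs of Proposition~\ref{prop:sparse}, Lemmas~\ref{lem:sep}--\ref{lem:condvar} and Proposition~\ref{prop:wick}}\label{sec:large}

\subsection{The sparse range: proof of Proposition~\ref{prop:sparse}}
We follow the method of \cite{H13,SX}. Let $\Aa$ be the set of terms of the progression that exceed $1$, so that $|\Aa|\sim H$, and let $\Aa_p:=\{n\in\Aa:P(n)=p\}$.

We first bound the number $E$ of solutions in $\Aa$ of $n_1n_2=n_3n_4$ with $n_1\notin\{n_3,n_4\}$. By symmetry assume that $n_1>n_3$, and write $n_1/n_3=n_4/n_2=A/B$ in lowest terms. The elements of $\Aa$ are coprime to $q$, so $A\equiv B\bmod q$. Moreover $0<A-B<Ah/x$. Thus there are at most $A/Q$ choices of $B$ for each $A$. The numbers $n_1$ and $n_4$ are distinct multiples of $A$ in $\Aa$, so they differ by a nonzero multiple of $Aq$. This forces $A<H$ and leaves at most $2H/A$ choices for each of them. Hence
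\[
E\ll\sum_{A<H}\frac AQ\cdot\frac{H^2}{A^2}\ll\frac{H^2\log x}{Q}=o(H^2).
\]

Next we show that $\max_p|\Aa_p|=o(H)$. Fix $z\ge2$. For $p>z$ we have $|\Aa_p|\le H/z+1$. At most $z(\sqrt H+1)$ elements of $\Aa$ are divisible by a prime power $p^i>\sqrt H$ with $p\le z$. The integers $n$ with $P(n)\le z$ and no such divisor number $O_z((\log H)^z)$. Since $z$ is arbitrary, the claim follows, and so $\sum_p|\Aa_p|^2=o(H^2)$.

The variables $Y_p:=|\Aa|^{-1/2}\sum_{n\in\Aa_p}f(n)$ form a martingale difference sequence. By \eqref{eq:orth} we have $\sum_p\EE[|Y_p|^2]=1$ and
\begin{align*}
\EE\Big[\Big|\sum_pY_p^2\Big|^2\Big]=\sum_p\EE[|Y_p|^4]&\le\frac{2\sum_p|\Aa_p|^2+E}{|\Aa|^2}=o(1),\\
\EE\Big[\Big(\sum_p|Y_p|^2\Big)^2\Big]&\le1+\frac{\sum_p|\Aa_p|^2+E}{|\Aa|^2}=1+o(1).
\end{align*}
For $|c|=1$ we have $2(\Re\, cY_p)^2=|Y_p|^2+\Re(c^2Y_p^2)$, so $\sum_p(\Re\, cY_p)^2\to\frac12$ in probability. Theorem~\ref{thm:mcleish} and the Cram\'er--Wold device complete the proof. \qed

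\subsection{Separating the primes: proof of Lemma~\ref{lem:sep}}
Let $w_0$ be the indicator of $(x-h,x]$, and for $z>0$ let
\[
w(z):=\frac1{2\pi}\int_{-U}^{U}\frac{x^s-(x-h)^s}{s}\,z^{-s}\,dt .
\]
The truncated Perron formula \cite[Chapter 17]{Dav} gives
\[
|w(z)-w_0(z)|\ll\sum_{v\in\{x,\,x-h\}\setminus\{0\}}\Big(\frac vz\Big)^{1/2}\min\Big(1,\frac1{U|\log(v/z)|}\Big).
\]
Summing the square over the integers gives the first of the following bounds. The other two follow from Plancherel's theorem.
\begin{equation}\label{eq:w}
\sum_{n\ge1}|w(n)-w_0(n)|^2\ll\frac xU,\qquad\int_0^\infty|w-w_0|^2dz\ll\frac xU,\qquad\int_0^\infty|w|^2dz\le h .
\end{equation}
The Dirichlet series of $FR$ and of $F$ converge absolutely. Orthogonality of characters therefore yields
\[
Z[\kappa F]=\sum_{\substack{n\equiv a\bmod q\\ y<P(n)\le x}}f(n)w(n).
\]
By \eqref{eq:orth}, \eqref{eq:w} and \eqref{eq:smooth}, we get $\EE[|S-Z[\kappa F]|^2]\ll x/U+xe^{-K/2}$. This is enough, because $K\ge L^2$ and $H\ge x/(\log x)^2$. \qed

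\subsection{Covariances: proof of Lemma~\ref{lem:cov}}
We have $\EE[R(\xi)]=1$ and
\[
\EE\big[R(\xi)\overline{R(\xi')}\big]=\prod_{y<p\le x}\Big(1-\frac{\xi(p)\overline{\xi'(p)}}{p}\Big)^{-1}=:1+D(\xi,\xi').
\]
For $\xi=(\chi,t)$ and $\xi'=(\chi',t')$ in $\Xi$, the estimate \eqref{eq:SW} with $A=100$ shows that
\begin{equation}\label{eq:D}
D(\xi,\xi')=\one_{\chi=\chi'}D_0(t-t')+O(K\ell^{-100}),\qquad D_0(\tau):=\exp\Big(\int_\ell^{K\ell}e^{-i\tau v}\frac{dv}v\Big)-1 .
\end{equation}
Expanding the exponential, we find that $D_0(\tau)=\int_\RR e^{-i\tau v}\nu(v)\,dv$, where $\nu:=\sum_{j\ge1}\nu_1^{*j}/j!$ and $\nu_1(v):=\one_{[\ell,K\ell]}(v)/v$. Comparison with the series \eqref{eq:buchstab} for Buchstab's function $\omega$ gives $0\le\nu(v)\le\omega(v/\ell)/\ell$, with equality for $v\le K\ell=\log x$. Since $K\to\infty$, the function $\nu$ has the stated properties.

Now integrate \eqref{eq:D} against $g(\xi)\overline{g'(\xi')}$. The first term gives the main term of the lemma. By the Cauchy--Schwarz inequality, the second contributes $O(K\ell^{-100}(\log x)^{12}\|g\|_2\|g'\|_2)$. The last assertion follows from Plancherel's theorem. \qed

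\medskip
We have $D_0(\tau)\ll K/(1+\ell|\tau|)$, trivially if $\ell|\tau|\le1$ and by integration by parts otherwise. So \eqref{eq:D} also gives, for $\xi,\xi'\in\Xi$,
\begin{equation}\label{eq:Dnorms}
|D(\xi,\xi')|\ll L^2,\qquad\int_\Xi|D(\xi,\xi')|\,d\xi'\ll\frac{L^3}{\ell}.
\end{equation}

\subsection{The conditional variance: proof of Lemma~\ref{lem:condvar}}
Apply Lemma~\ref{lem:cov} conditionally on $\Fa$ with $g=g'=\kappa F$. By Plancherel's theorem,
\[
\EE\big[|Z[\kappa F]|^2\mid\Fa\big]=\frac{2\pi e^{-\gamma}+o(1)}{\ell}\|\kappa F\|_2^2+O(\Ea),\qquad\Ea:=\frac1\ell\sum_\chi\int_{e^v\notin[\sqrt x,x]}|\widehat g(\chi,v)|^2dv .
\]
The main term is $(1+o(1))HV$ by \eqref{eq:kF}. Since
\[
\widehat g(\chi,v)=\frac{\overline\chi(a)}{\varphi(q)}\,e^{v/2}\sum_{P(n)\le y}f(n)\chi(n)w(ne^v),
\]
we obtain from \eqref{eq:orth} that
\[
\EE[\Ea]\le\frac1{\ell\varphi(q)}\sum_{P(n)\le y}\frac1n\int_{z\notin[n\sqrt x,nx]}|w(z)|^2dz .
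\]
We bound the sum over $n$ using \eqref{eq:w}. The term $n=1$ is at most $h$. If $2\le n\le x^{1/4}$, then $z<x^{3/4}$ or $z>2x$, so the integral is $O(x/U)$ and these terms contribute $O(\ell x/U)=O(h)$. By \eqref{eq:smooth}, the terms with $n>x^{1/4}$ contribute $O(h\ell e^{-K/4})=O(h)$. Therefore $\EE[\Ea]\ll h/(\ell\varphi(q))\ll HL/\ell$. \qed

\subsection{Gaussian moments: proof of Proposition~\ref{prop:wick}}
Let $\xi_1,\dots,\xi_j,\xi'_1,\dots,\xi'_k\in\Xi$. By independence,
\begin{align*}
\EE\Big[\prod_{i\le j}R(\xi_i)\prod_{i'\le k}\overline{R(\xi'_{i'})}\Big]&=\prod_{y<p\le x}\Big(1+\frac1p\sum_{i,i'}\xi_i(p)\overline{\xi'_{i'}(p)}+O(p^{-2})\Big)\\
&=(1+O(1/y))\prod_{i,i'}\big(1+D(\xi_i,\xi'_{i'})\big).
\end{align*}
The same formula holds for every subset of these $j+k$ frequencies. We expand the last product as a sum over bipartite graphs and apply inclusion--exclusion over the vertices. This gives
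\begin{equation}\label{eq:graphs}
\EE\Big[\prod_{i\le j}(R(\xi_i)-1)\prod_{i'\le k}\overline{(R(\xi'_{i'})-1)}\Big]=\sum_\Gamma\prod_{(i,i')\in\Gamma}D(\xi_i,\xi'_{i'})+O\Big(\frac{L^{O(1)}}y\Big),
\end{equation}
where $\Gamma$ runs over the bipartite graphs on $j+k$ labelled vertices with no isolated vertex.

Integrate \eqref{eq:graphs} against $\prod_i g_i(\xi_i)\prod_{i'}\overline{g'_{i'}(\xi'_{i'})}$. Each function has $L^1$ norm at most $(\log x)^{O(1)}$, so the error term contributes $o(1)$. The contribution of $\Gamma$ factorises over its connected components. A component with two vertices gives a covariance $\EE[Z[g_i]\overline{Z[g'_{i'}]}]$, which is $O(1)$ by Lemma~\ref{lem:cov}. The graphs in which every component has two vertices thus give the main term.

It remains to show that a component with $r\ge3$ vertices contributes $o(1)$. Choose a spanning tree, and bound the factor attached to every other edge by $O(L^2)$. Bound the absolute value of the product of the $r$ test functions by the sum of the $r$-th powers of their absolute values. Each resulting term has a test function at only one vertex. We integrate out the other $r-1$ vertices, starting from the leaves and using \eqref{eq:Dnorms}. By \eqref{eq:flat}, the result is
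\[
\ll L^{O(1)}\ell^{1-r}\max_g\|g\|_\infty^{r-2}\|g\|_2^2\ll L^{O(1)}\exp(-L^{1/20})=o(1),
\]
where the maximum is over the test functions. \qed

\section{Concentration of the conditional variance}\label{sec:lln}
Throughout this section we are in the dense range, and we write
\[
W_k(\xi):=\log M_k(\xi)-k .
\]

\subsection{Tilted random walks}
\begin{lem}\label{lem:m}
There is an integer $m$, with $m\ge\sqrt u$ and $m=o(u)$, such that the following holds. If $k>m$ and $|t|,|t'|\le uT$, then
\[
\sum_{y_{k-1}<p\le y_k}\frac{\xi(p)\overline{\xi'(p)}}p\ll e^{-k}\Big(1+\frac{\one_{\chi=\chi'}}{|t-t'|}\Big).
\]
\end{lem}
\begin{proof}
For each $A\ge2$ there is $z_0(A)$ such that the error in \eqref{eq:SW} is at most $1/\log z$ for $z\ge z_0(A)$. Let $A\to\infty$ with $u$ so slowly that $\exp(e^{\sqrt u})\ge z_0(A)$, and put $m:=\lceil\max(\sqrt u,2u/A)\rceil$. For $k>m$ and large $u$ we have $(\log y_{k-1})^A\ge e^{2u}\ge\max(q,2uT)$. So \eqref{eq:SW} applies with $z=y_{k-1}$ and $z'=y_k$. The integral in it is $O(e^{-k}/|t-t'|)$.
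\end{proof}

Consider two frequencies with $|t|,|t'|\le uT$. We call them \emph{near} if $\chi=\chi'$ and $|t-t'|<1$, and \emph{far} otherwise. Their \emph{branching time} is
\[
l=l(\xi,\xi'):=\begin{cases}m&\text{if they are far,}\\ \min\big(N,\max(m,\lceil\log(1/|t-t'|)\rceil)\big)&\text{if they are near.}\end{cases}
\]
For $l<k\le N$, the sum in Lemma~\ref{lem:m} is $O(e^{l-k})$.

For $p\nmid q$, the factor of $M_k(\xi)$ at $p$ is a Poisson kernel in the variable $f(p)$. Multiplying two such Fourier series, we find that for $0\le j\le k\le N$,
\begin{equation}\label{eq:twopoint}
\EE\Big[\frac{M_k(\xi)}{M_j(\xi)}M_k(\xi')\Big]=\prod_{\substack{y_j<p\le y_k\\ p\nmid q}}\frac{1-p^{-2}}{|1-\xi(p)\overline{\xi'(p)}/p|^2}.
\end{equation}
Here and below, $y_0$ is to be read as $1$.

Let $\PP_\xi$ be the probability measure with density $M_N(\xi)$ with respect to $\PP$. Let $\PP^{(j)}_{\xi,\xi'}$ be the probability measure with density proportional to $M_N(\xi)M_N(\xi')/M_j(\xi)$. The next lemma uses Definition~\ref{def:regular}.

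\begin{lem}\label{lem:tilt}
For every $\xi$, the walk $(W_k(\xi))_{k\le N}$ is $m$-regular under $\PP_\xi$. If $|t|,|t'|\le uT$, $l=l(\xi,\xi')$ and $0\le j\le l$, then the two-dimensional walk $(W_k(\xi),W_k(\xi'))_{k\le N}$ is $l$-regular under $\PP^{(j)}_{\xi,\xi'}$. The constants are absolute.
\end{lem}
\begin{proof}
We prove the second assertion; for the first, omit all terms involving $\xi'$. Write $\xi_1=\xi$, $\xi_2=\xi'$ and $z_i:=f(p)\xi_i(p)/\sqrt p$. The density is a product over primes, so the $f(p)$ remain independent. The $i$-th coordinate of the $k$-th step is $\sum_p\lambda_{p,i}-1$, where the sum is over $y_{k-1}<p\le y_k$ with $p\nmid q$, and
\[
\lambda_{p,i}:=\log\frac{1-1/p}{|1-z_i|^2}=2\Re z_i+\Re(z_i^2)-\frac1p+O(p^{-3/2}).
\]
The tilted density of $f(p)$ is $1+O(p^{-1/2})$. Hence $\lambda_{p,i}=O(p^{-1/2})$ has tilted mean $O(1/p)$. Since $\sum_{y_{k-1}<p\le y_k}1/p\ll1$, each step has bounded fourth moment.

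Now let $k>l$. Then $y_{k-1}\ge y_m>q$, so no prime is omitted, and the tilted density of $f(p)$ is $1+2\Re z_1+2\Re z_2+O(1/p)$. The tilted mean of $\lambda_{p,i}$ and the tilted covariance of $\lambda_{p,i}$ and $\lambda_{p,i'}$ are therefore
\[
\frac{1+2\Re(\xi(p)\overline{\xi'(p)})}p+O(p^{-3/2})\qquad\text{and}\qquad\frac{2\Re(\xi_i(p)\overline{\xi_{i'}(p)})}p+O(p^{-3/2}).
\]
By Mertens' theorem and Lemma~\ref{lem:m}, the $k$-th step has mean $O(e^{l-k})$ and covariance matrix $2I+O(e^{l-k})$. The third absolute moments of its summands add up to $O(e^{-k})$.

Replace the centred summands one at a time by Gaussians with the same covariance, as in Lindeberg's method. This changes the expectation of a test function $\phi$ by $O(e^{-k}\|\nabla^3\phi\|_\infty)$. By mollifying a $1$-Lipschitz function at scale $e^{-k/3}$, we see that the step is within $1$-Wasserstein distance $O(e^{-k/3})$ of the Gaussian with the same mean and covariance. That Gaussian is within $O(e^{l-k})$ of $\Na(0,2I)$.
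\end{proof}

\subsection{Proof of Proposition~\ref{prop:lln}}
Put $b:=\sqrt{mu}$, so that $m=o(b)$ and $b=o(u)$. We take
\[
\Ga:=\big\{\xi:\ |t|\le uT,\ \ W_k(\xi)\le u-b-k^{1/10}\text{ for all }1\le k\le N\big\}.
\]
Part (a) follows from \eqref{eq:rho} and the constraint at $k=N$.

\paragraph{Step 1: the first moment.}
By \eqref{eq:rho}, the frequencies with $|t|>uT$ have $\rho$-measure $O(1/u)$. Lemmas~\ref{lem:tilt} and~\ref{lem:ballot}(b) then give
\begin{equation}\label{eq:first}
\EE[V_\Ga]=\int_{|t|\le uT}\rho(\xi)\,\PP_\xi(\xi\in\Ga)\,d\xi=(1+o(1))\Phi .
\end{equation}

\paragraph{Step 2: an upper barrier.}
For $\lambda\ge1$ let $r_\lambda(t):=u+b+2\log(1+|t|/T)+\log\lambda$, and define
\[
\Ga_\lambda:=\big\{\xi\in\Xi:\ W_k(\xi)\le r_\lambda(t)+k^{1/10}\text{ for all }1\le k\le N\big\}\supseteq\Ga,\qquad V_\lambda:=\int_{\Ga_\lambda}\rho M_N\,d\xi .
\]
If $I$ is an interval of length $e^{-k}$, then
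\[
\sup_{t\in I}|F_k(\chi,t)|^2\le2e^k\int_I|F_k|^2dt+2e^{-k}\int_I|\partial_tF_k|^2dt .
\]
Moreover $\EE[|\partial_tF_k|^2]\ll e^{2k}\EE[|F_k|^2]$. Indeed, the ratio of these expectations is the mean of $(\log n)^2$ when $n$ is chosen with probability proportional to $1/n$ among the integers with $P(n)\le y_k$ and $(n,q)=1$. Under this law $\log n$ has mean $\ll\sum_{p\le y_k}(\log p)/p\ll e^k$ and variance $\ll\sum_{p\le y_k}(\log p)^2/p\ll e^{2k}$.

It follows that $\EE[\sup_{t\in I}M_k(\chi,t)]\ll1$. Markov's inequality and a union bound over $k$, $\chi$ and $I$ give
\begin{equation}\label{eq:barrier}
\PP(\Ga_\lambda\ne\Xi)\ll\sum_{k\ge1}\varphi(q)\int_\RR\exp\big(-r_\lambda(t)-k^{1/10}\big)dt\ll\frac{e^{-b}}\lambda .
\end{equation}

By Lemma~\ref{lem:ballot}(a) we have $\PP_\xi(\xi\in\Ga_\lambda)\ll\Phi\,r_\lambda(t)/u$. Together with \eqref{eq:rho}, this shows that $\EE[V_\lambda]\ll(1+\log\lambda)\Phi$. Part (c) follows from this, Markov's inequality and \eqref{eq:barrier}.

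The same bound shows that the frequencies with $|t|>uT$ contribute $o(\Phi)$ to $\EE[V_1]$. For $|t|\le uT$ we have $r_1(t)\sim u$, so Lemma~\ref{lem:ballot}(b) gives $\EE[V_1]=(1+o(1))\Phi$. By \eqref{eq:first}, the nonnegative variable $V_1-V_\Ga$ has mean $o(\Phi)$. Since $V=V_1$ with probability $1-o(1)$, we conclude that $(V-V_\Ga)/\Phi\to0$ in probability.

To finish the proof of (b) it is enough, by \eqref{eq:first} and Chebyshev's inequality, to show that $\EE[V_\Ga^2]\le(1+o(1))\Phi^2$. We have
\[
\EE[V_\Ga^2]=\iint J(\xi,\xi')\rho(\xi)\rho(\xi')\,d\xi\, d\xi',\qquad J(\xi,\xi'):=\EE\big[M_N(\xi)M_N(\xi')\one_{\xi,\xi'\in\Ga}\big].
\]

\paragraph{Step 3: near pairs.}
Let $\xi,\xi'$ be near, with branching time $l$. If $\xi\in\Ga$, then $M_l(\xi)\le\exp(l+u-b-l^{1/10})$. By \eqref{eq:twopoint} and Lemma~\ref{lem:m}, we have $\EE[M_N(\xi)M_N(\xi')/M_l(\xi)]\ll1$. Lemmas~\ref{lem:tilt} and~\ref{lem:ballot}(a) now give
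\[
J(\xi,\xi')\ll e^{l+u-b-l^{1/10}}\,\PP^{(l)}_{\xi,\xi'}(\xi,\xi'\in\Ga)\ll e^{l+u-b-l^{1/10}}\,l^2\Phi^2 .
\]
By \eqref{eq:rho}, the near pairs with branching time $l$ have $\rho\otimes\rho$-measure $O(e^{m-l-u})$. So the total contribution of near pairs is
\begin{equation}\label{eq:near}
\ll e^{m-b}\,\Phi^2\sum_{l\ge1}l^2e^{-l^{1/10}}=o(\Phi^2).
\end{equation}

\paragraph{Step 4: far pairs.}
Let $\xi,\xi'$ be far. Lemmas~\ref{lem:tilt} and~\ref{lem:ballot}(b) give $\PP^{(0)}_{\xi,\xi'}(\xi,\xi'\in\Ga)=(1+o(1))\Phi^2$. By Lemma~\ref{lem:m}, the primes exceeding $y_m$ contribute a factor $1+O(e^{-m})$ to \eqref{eq:twopoint}. Hence, uniformly over far pairs,
\begin{equation}\label{eq:far}
J(\xi,\xi')=(1+o(1))\,\Phi^2\,\EE[M_m(\xi)M_m(\xi')].
\end{equation}
The last expectation is nonnegative, so for an upper bound we may integrate it over all pairs of frequencies. Expanding the Poisson kernels in \eqref{eq:twopoint}, we obtain
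\begin{equation}\label{eq:small}
\iint\EE[M_m(\xi)M_m(\xi')]\rho(\xi)\rho(\xi')\,d\xi\, d\xi'=\sum_{\substack{(A,B)=(AB,q)=1\\ P(AB)\le y_m}}\frac1{AB}\bigg|\int\xi(A)\overline{\xi(B)}\rho(\xi)\,d\xi\bigg|^2 .
\end{equation}
The term $A=B=1$ equals $1$. We claim that the other terms add up to $o(1)$. By symmetry, assume that $A>B$.

The inner integral has modulus at most $1$, and the sum over $\chi$ makes it vanish unless $A\equiv B\bmod q$. By Plancherel's theorem, the integral over $t$ is a multiple of $\int_0^\infty w_0(Az)w_0(Bz)\,dz$. When $T\ge2$ it therefore vanishes unless $\log(A/B)\le2/T$.

Let $A_0:=\exp(ue^m)$. By \eqref{eq:smooth}, the terms with $A>A_0$ contribute $O(e^{2m-u})$. For a given $B$, write $A=B+jq$ with $j\ge1$ and compare the sum over $j$ with an integral. This shows that the sum of $1/A$ over the remaining admissible $A$ is $O((\log A_0)/(qT))$, whether $T\ge2$ or $T<2$. Summing over $B\le A_0$ with weight $1/B$ gives $O(u^2e^{2m-u})$, because $qT\ge e^u$. As $m=o(u)$, the claim follows.

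Thus far pairs contribute at most $(1+o(1))\Phi^2$. With \eqref{eq:near}, this proves (b).

Finally, let $h=x$, so that $\varphi(q)=e^u$. The expectation in (d) is the contribution to $\EE[V_\Ga^2]$ of the pairs with $\chi=\chi'$. These pairs have $\rho\otimes\rho$-measure $e^{-u}$. For the far ones, \eqref{eq:far} and \eqref{eq:twopoint} give $J\ll e^{2m}\Phi^2$, and the near ones are covered by \eqref{eq:near}. This proves (d). \qed

\subsection{Uniform integrability}
\begin{proof}[Proof of Corollary~\ref{cor:mom}]
We have $\EE[|G|^{2\beta}]=\Gamma(1+\beta)$. By Theorem~\ref{thm:main}, it is enough to show that the left-hand side of \eqref{eq:main} has bounded absolute moment of order $2\beta'$ for some $\beta'\in(\beta,1)$. In the sparse range its second moment is bounded. In the dense range, Lemma~\ref{lem:cov} and \eqref{eq:kF} give $\EE[|Z[\kappa F]|^2\mid\Fa]\ll HV$. Jensen's inequality, Lemma~\ref{lem:sep} and Proposition~\ref{prop:lln}(c) then show that
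\[
\EE[|S|^{2\beta'}]\ll H^{\beta'}\EE[V^{\beta'}]+\Big(\frac H{\log x}\Big)^{\beta'}\ll_{\beta'}(H\Phi)^{\beta'}.\qedhere
\]
\end{proof}

\section{The variance over residue classes}\label{sec:var}
\begin{proof}[Proof of Theorem~\ref{thm:var}]
Suppose first that $q>(\log x)^2$. By \eqref{eq:orth}, the variance of $\mathcal V(x;q)$ is the number of solutions of $n_1n_2=n_3n_4$ in integers up to $x$ and coprime to $q$, with $n_1\ne n_3$ and $n_1\equiv n_3\bmod q$. Write $n_1/n_3=n_4/n_2=A/B$ in lowest terms, so that $A\equiv B\bmod q$. By symmetry we may assume that $A>B$, and the number of solutions is
\[
\ll\sum_{A\le x}\frac Aq\cdot\frac{x^2}{A^2}\ll\frac{x^2\log x}q\le\frac{x^2}{\sqrt q}=o\bigg(\Big(\frac{x\varphi(q)}q\Big)^2\bigg).
\]
Since $\Phi(\log q,\log\log x)\to1$, Chebyshev's inequality proves the theorem in this range.

Now let $q\le(\log x)^2$, and use the notation of Section~\ref{sec:structure} with $h=x$. Let $g_a$ be the function $\kappa F\one_\Ga/\sqrt{H\Phi}$ attached to the residue $a$. Then $g_a(\chi,t)=\overline\chi(a)g_1(\chi,t)$. Lemma~\ref{lem:sep} and \eqref{eq:badpart} are uniform in $a$, so
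\[
\frac1{\varphi(q)}\sum_{(a,q)=1}\bigg|\frac{S(x,x;q,a)}{\sqrt{H\Phi}}-Z[g_a]\bigg|^2\xrightarrow{\ p\ }0 .
\]
It remains to show that $Y:=\varphi(q)^{-1}\sum_{(a,q)=1}|Z[g_a]|^2$ tends to $1$ in probability. We work on the event $\{V\le2\Phi\}$, on which every $g_a$ satisfies \eqref{eq:flat}. By Lemma~\ref{lem:cov} and \eqref{eq:kF}, uniformly in $a$ and $a'$,
\[
c_{a,a'}:=\EE\big[Z[g_a]\overline{Z[g_{a'}]}\mid\Fa\big]=\sum_\chi\overline\chi(a)\chi(a')\sigma_\chi+o(1),\qquad\sigma_\chi:=\int_\RR|\widehat{g_1}(\chi,v)|^2\nu(v)\,dv\ll\frac{V_{\Ga,\chi}}\Phi .
\]
In particular $\EE[Y\mid\Fa]=c_{1,1}+o(1)$, and this tends to $1$ in probability by \eqref{eq:goodvar}. Proposition~\ref{prop:wick} with $j=k=2$ and the orthogonality of characters give
\[
\mathrm{Var}(Y\mid\Fa)=\frac1{\varphi(q)^2}\sum_{a,a'}|c_{a,a'}|^2+o(1)\ll\sum_\chi\sigma_\chi^2+o(1).
\]
By Proposition~\ref{prop:lln}(d) the right-hand side tends to $0$ in probability.
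\end{proof}

\appendix

\section{Estimates from multiplicative number theory}
Let $\psi$ be a character modulo $q$, and let $\psi_0$ be the principal character. The Siegel--Walfisz theorem \cite[Chapter 22]{Dav} and partial summation show that for each fixed $A>0$,
\begin{equation}\label{eq:SW}
\sum_{z<p\le z'}\frac{\psi(p)}{p^{1+i\tau}}=\one_{\psi=\psi_0}\int_{\log z}^{\log z'}e^{-i\tau v}\frac{dv}v+O_A\big((\log z)^{-A}\big),
\end{equation}
uniformly for $z'\ge z\ge3$ and $q,|\tau|\le(\log z)^A$.

For $z\ge y\ge10$ we have
\begin{equation}\label{eq:smooth}
\#\{n\le z:P(n)\le y\}\ll z\exp\Big(-\frac{\log z}{2\log y}\Big),\qquad\sum_{\substack{n>z\\ P(n)\le y}}\frac1n\ll(\log y)\exp\Big(-\frac{\log z}{\log y}\Big).
\end{equation}
The first bound is \cite[Theorem III.5.1]{Ten}. The second follows by inserting the weight $(n/z)^{1/\log y}$ and applying Mertens' theorem.

Let $\omega$ be Buchstab's function, with $\omega(v)=0$ for $v<1$. It satisfies $0\le\omega\le1$ and $\omega(v)\to e^{-\gamma}$ as $v\to\infty$, and its Laplace transform at $z>0$ is $\exp(\int_1^\infty e^{-zv}dv/v)-1$; see \cite[Chapter III.6]{Ten}. Equivalently,
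\begin{equation}\label{eq:buchstab}
\omega=\sum_{j\ge1}\frac{\omega_1^{*j}}{j!},\qquad\omega_1(v):=\frac{\one_{v\ge1}}v .
\end{equation}

\section{Probabilistic tools}
\subsection{A martingale central limit theorem}
The following is a special case of \cite[Theorem 2.3]{McL}.
\begin{thm}\label{thm:mcleish}
For each $n$ let $(X_{n,i})_i$ be a finite sequence of real martingale differences. Suppose that $\sum_i\EE[X_{n,i}^4]\to0$, and that $\sum_iX_{n,i}^2$ converges in probability to a constant $\sigma^2>0$. Then $\sum_iX_{n,i}\xrightarrow{d}\Na(0,\sigma^2)$.
\end{thm}

\subsection{A ballot estimate}
Survival probabilities below slowly moving boundaries are well studied; see \cite{DSW}. We need a version that is uniform in the starting height, and we include a proof. Recall that $\Phi(r,N)\asymp\min(1,r/\sqrt N)$.

\begin{lem}\label{lem:gauss}
Let $(\Gamma_k)$ be a random walk with independent $\Na(0,2)$ steps. As $r\to\infty$, uniformly for integers $N\ge r/5$ and for either choice of sign,
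\[
\PP\big(\Gamma_k\le r\pm k^{1/10}\text{ for all }1\le k\le N\big)\sim\Phi(r,N).
\]
Moreover, this probability is $O(r/\sqrt N)$ for all $r,N\ge1$.
\end{lem}
\begin{proof}
Let $(B_v)$ be Brownian motion with $\EE[B_v^2]=2v$, and take $\Gamma_k=B_k$. Put
\[
p(r,\theta):=\PP\big(B_v\le r+\theta(v+1)^{1/10}\text{ for all }v\le N\big).
\]
The reflection principle gives $p(r,0)=\Phi(r,N)$. We first show that $p(r,\pm\theta)\sim\Phi(r,N)$ for fixed $\theta>0$, uniformly for $N\ge r/10$.

Let $\tau$ be the first time $v$ at which $B_v=r-\theta(v+1)^{1/10}$. Since $\PP(\tau>v)\le\Phi(r,v)\ll r/\sqrt v$, we have $\EE[(\tau+1)^{1/10}]\ll r^{1/5}$. For $0<\delta<1$, the strong Markov property at $\tau$ gives
\[
(1-\delta)\Phi(r,N)\le\Phi(r,(1+\delta)N)\le\PP(\tau>N)+\EE\big[\Phi(\theta(\tau+1)^{1/10},\delta N)\big]\le p(r,-\theta)+O\Big(\frac{\theta r^{1/5}}{\sqrt{\delta N}}\Big).
\]
For fixed $\delta$ the error is $o(\Phi(r,N))$. As $p(r,-\theta)\le\Phi(r,N)$, we get $p(r,-\theta)\sim\Phi(r,N)$. Gaussian measures are log-concave, by the Pr\'ekopa--Leindler inequality. Applying this to finitely many times and passing to the limit, we obtain $p(r,\theta)p(r,-\theta)\le p(r,0)^2$. Hence $p(r,\theta)\sim\Phi(r,N)$ as well.

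The probability in the lemma is at least $p(r,-1)$. For the upper bound, note that the Brownian bridges of $B$ on the intervals $[k,k+1]$ are independent of $(\Gamma_k)$. With probability $1-o(1)$, the $k$-th bridge is at most $\sqrt r+(k+1)^{1/10}$ for every $k\ge0$. So the probability in the lemma is at most $(1+o(1))\,p(r+\sqrt r,2)\sim\Phi(r,N)$.

The last assertion is trivial if $r\gg\sqrt N$. Otherwise it follows from the first, using monotonicity in $r$ when $r$ is bounded.
\end{proof}

\begin{definition}\label{def:regular}
Let $d\in\{1,2\}$ and $1\le l\le N$. A walk $W_k=X_1+\dots+X_k$ in $\RR^d$, where $k\le N$, is $l$-regular with constant $C$ if its steps are independent, $\EE[|X_k|^4]\le C$ for all $k$, and for each $k>l$ the $1$-Wasserstein distance between $X_k$ and $\Na(0,2I)$ is at most $Ce^{-(k-l)/3}$.
\end{definition}

\begin{lem}\label{lem:ballot}
Let $(W_k)_{k\le N}$ be $l$-regular with a fixed constant. Let $P^\pm(r)$ be the probability that every coordinate of $W_k$ is at most $r\pm k^{1/10}$ for all $1\le k\le N$.
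\begin{itemize}
\item[(a)] For $r\ge1$ we have $P^+(r)\ll(1+l/r)^d\,\Phi(r,N)^d$.
\item[(b)] If $l/r\to0$ and $r\le4N$, then $P^\pm(r)\sim\Phi(r,N)^d$, uniformly over such walks.
\end{itemize}
\end{lem}
\begin{proof}
For $k>l$, couple $X_k$ with $G_k\sim\Na(0,2I)$, independently for different $k$, so that $\EE|X_k-G_k|\ll e^{-(k-l)/3}$. Let $E_k$ be the event $|X_k-G_k|>(k-l)^{-2}$. Then $\PP(E_k)\ll e^{-(k-l)/4}$.

For $l\le i\le N$, let $W^{(i)}$ be the walk with steps $X_k$ for $k\le i$ and $G_k$ for $k>i$. Let $A_i^\pm$ be the event that every coordinate of $W^{(i)}_k$ is at most $r\pm(2+k^{1/10})$ for all $1\le k\le N$. If no $E_k$ with $k>i$ occurs, then $|W_k-W^{(i)}_k|\le2$ for all $k$. For the upper bound below we consider the last $j>i$ for which $E_j$ occurs, if there is one. In this way we find that
\begin{equation}\label{eq:sandwich}
\PP(A_i^-)-\sum_{j>i}\PP(A_i^+\cap E_j)\le P^-(r)\le P^+(r)\le\PP(A_i^+)+\sum_{j>i}\PP(A_j^+\cap E_j).
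\end{equation}

Let $l\le i\le j$, and condition on all variables with index at most $j$. After time $j$ the coordinates of $W^{(i)}$ move as independent Gaussian walks. By Lemma~\ref{lem:gauss} and the inequality $(j+k)^{1/10}\le j^{1/10}+k^{1/10}$, the conditional probability of $A_i^+$ is
\begin{equation}\label{eq:cond}
\ll\min\bigg(1,\frac{r+j+|W^{(i)}_j|}{\sqrt N}\bigg)^d\ll\bigg(1+\frac{j+|W_j^{(i)}|}r\bigg)^d\Phi(r,N)^d .
\end{equation}
(When $j>N/2$ the first bound is trivial.) Since $\EE[|W_j^{(i)}|^4]\ll j^4$, the Cauchy--Schwarz inequality gives, for $j>l$,
\begin{equation}\label{eq:exc}
\PP(A_i^+\cap E_j)\ll e^{-(j-l)/8}(1+j/r)^d\,\Phi(r,N)^d .
\end{equation}
Part (a) follows from \eqref{eq:sandwich} with $i=l$, \eqref{eq:cond} with $i=j=l$, and \eqref{eq:exc}.

For (b), take $i:=\lceil\sqrt{lr}\rceil$. Then $i-l\to\infty$ and $i=o(r)$, so also $i=o(N)$. By \eqref{eq:exc}, both sums in \eqref{eq:sandwich} are $o(\Phi(r,N)^d)$. The event $\sum_{k\le i}|X_k|\le\sqrt{ir}$ has probability $1-o(1)$. On it the constraints up to time $i$ hold automatically and $|W_i|=o(r)$, so Lemma~\ref{lem:gauss} shows that the conditional probability of $A_i^\pm$ is $(1+o(1))\Phi(r,N)^d$. The complementary event contributes $o(\Phi(r,N)^d)$, by \eqref{eq:cond} with $j=i$ and the Cauchy--Schwarz inequality. Thus $\PP(A_i^\pm)\sim\Phi(r,N)^d$, and (b) follows from \eqref{eq:sandwich}.
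\end{proof}

\end{document}
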